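\documentclass[1p,preprint]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bemph}[1]{\textbf{\emph{#1}}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\fEx}{\mathsf{fEx}}
\newcommand{\exlex}[1]{(#1)_{\mathrm{ex/lex}}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\ZF}{\mathrm{ZF}}
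\newcommand{\IZF}{\mathrm{IZF}}

\begin{document}
\begin{frontmatter}

\title{A Giraud theorem for sheaves over exact completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Grothendieck topos and every topos built from a $\Set$-based tripos is a subtopos of a topos which is the exact completion of a category with finite limits. We characterize the elementary toposes with this property. As in Giraud's theorem, the characterization mentions no site or tripos. It is a single first-order sentence in the language of categories, whose main clause is a relative form of the presentation axiom. The same toposes are exactly those generated by a tripos whose full existential completion is again a tripos.

We deduce that every geometric morphism out of such a topos is bounded and that, in the presence of a natural numbers object, the class is closed under bounded extensions. Its locally small cocomplete members are precisely the Grothendieck toposes. The free topos does not belong to it.

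Finally, we show that some toposes cannot even be embedded in a topos with countable choice. The same argument proves that countable choice has classical consequences: added to $\IZF$, it yields the negative translation of a sentence which is unprovable in $\ZF$.
\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}

The exact completion of a category with finite limits, or ex/lex completion, freely adds quotients to it \cite{CCM,Carboni}. It produces toposes of very different kinds, among them the presheaves on a small lex category and the realizability toposes \cite{RR,Carboni}. The lex categories whose completion is a topos were determined by Menni \cite{Menni03}. We call the resulting toposes \emph{ex/lex toposes}.

The ex/lex completion and the tripos-to-topos construction \cite{HJP,Pitts} are both instances of the exact completion $\mT_P$ of an elementary existential doctrine $P$, see \cite{UEC}. Maietti and Trotta \cite{MT21} showed that $\mT_P$ is an ex/lex completion exactly when $P$ is exact Morita-equivalent to a full existential completion, and they described such completions by means of choice principles.

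Many toposes, such as sheaves on the real line, have too few projectives to be ex/lex toposes. However, sheaves on a locale sit inside presheaves, which do form an ex/lex topos. Maietti and Trotta \cite{MT25} have recently extended this picture to every tripos whose full existential completion is again a tripos, and hence to every $\Set$-based tripos. Thus the Grothendieck toposes and the toposes of realizability theory lie in one class, that of the subtoposes of ex/lex toposes. We call its members \emph{ex/lex sheaf toposes}.

These results start from a presentation, namely a lex category or a doctrine, as does the study of closure operators on exact completions in \cite{Menni01}. In this paper we solve the recognition problem: given only a topos, determine whether it has such a presentation. For sites the corresponding problem is solved by Giraud's theorem. Its proof rests on infinite coproducts, which realizability toposes lack, so a different method is needed.

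Given an object $S$ of a topos, we call an arrow \emph{$S$-split} when every map from a subobject of $S$ lifts along it. We call an object \emph{$S$-projective} when it is projective with respect to the $S$-split arrows. Our main result, Theorem~\ref{thm:main}, states that a topos is an ex/lex sheaf topos if and only if it has an object $S$ with three properties. The subobjects of $S$ separate; there are enough $S$-projectives, and $1$ and $S\times S$ are among them; and the $S$-projectives over $S$ are of bounded size up to equivalence of weak subobjects. In particular, although the definition of an ex/lex sheaf topos quantifies over all the toposes containing the given one, the class is finitely axiomatizable in first-order logic. The theorem also provides a converse to \cite{MT25}: every ex/lex sheaf topos comes from a tripos of the kind considered there.

The proof has two steps. We first replace an arbitrary embedding into an ex/lex topos by the embedding into the completion of a full subcategory of the given topos, which we call a \emph{basis}. We then show that every basis is definable from a single object. Here the idea is to use a generic proof twice: once to classify a predicate, and once more to shrink the classifying arrow itself. This gives an object of bounded size on which the predicate can be tested.

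From the characterization we obtain a relative Giraud theorem (Theorem~\ref{thm:bounded}). Every geometric morphism whose domain is an ex/lex sheaf topos is bounded. Over an ex/lex sheaf topos with a natural numbers object, the converse holds too. Hence the Grothendieck toposes are exactly the locally small cocomplete ex/lex sheaf toposes. We also show that the free topos is not an ex/lex sheaf topos.

On the logical side, being an ex/lex topos is a categorical form of the presentation axiom \cite{Aczel,Blass}. Choice principles of this kind are lost in passing to sheaves, which motivated the search for stable substitutes such as the axiom of multiple choice \cite{MP}. Our theorem identifies exactly what survives. One might expect that nothing survives of the much weaker axiom of countable choice, but this is false. We prove that $\IZF$ with countable choice derives the negative translation of the sentence ``some ordinal is not a quotient of a Dedekind-finite set'' (Theorem~\ref{thm:izf}). By a theorem of Monro \cite{Monro}, this sentence is unprovable in $\ZF$. Correspondingly, the sets of Monro's model do not form a subtopos of any topos with countable choice.

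Two of our tools are borrowed. Generic proofs, and their construction from a subobject classifier, are due to Menni \cite{Menni03}. Projectivity relative to a class of arrows goes back to Eilenberg and Moore \cite{EM}.

\section{Preliminary notions of doctrines and exact completions}

We work in ZFC, with a universe to accommodate large categories. A \emph{topos} is an elementary topos, and a natural numbers object $N$ is assumed only where stated. Our reference for topos theory is \cite{Elephant}.

A \emph{subtopos} of $\mF$ is a topos $\mE$ with a full and faithful functor $i\colon\mE\to\mF$ which has a lex left adjoint $a$. It is \emph{dense} if $i$ preserves the initial object. A geometric morphism $f\colon\mE\to\mS$ is \emph{bounded}, with \emph{bound} $G$, if every object of $\mE$ is a subquotient of some $f^*I\times G$.

For arrows $f$ and $g$ with the same codomain we write $f\leq g$ if $f$ factors through $g$. We call them \emph{equivalent}, and write $f\equiv g$, if $f\leq g\leq f$. The \emph{weak subobjects doctrine} $\Psi_{\mC}$ of a lex category $\mC$ sends $X$ to the poset of equivalence classes $[f]$ of arrows into $X$. Reindexing is given by pullback.

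\begin{definition}
Let $\mC$ be a lex category.
\begin{enumerate}
\item An arrow $r\colon R\to X$ is \bemph{$T$-small} if there is an arrow $t\colon R\to T$ such that $\langle r,t\rangle\colon R\to X\times T$ is monic.
\item A \bemph{generic proof} is an arrow $\theta\colon\Theta\to\Sigma$ such that every arrow of $\mC$ is equivalent to a pullback of $\theta$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:small}
The $T$-small arrows are stable under pullback. In particular every pullback of $\theta\colon\Theta\to\Sigma$ is $\Theta$-small. The composite of a $T$-small and a $T'$-small arrow is $(T\times T')$-small.

If $m$ is monic and $mf$ is equivalent to a $T$-small arrow $r$, then so is $f$. Indeed $r=mr'$ for some $r'$, and $r'$ is $T$-small and equivalent to $f$.
\end{remark}

We shall use the following properties of the ex/lex completion \cite{CCM,Carboni,UEC}.

\begin{theorem}\label{thm:exlex}
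A lex category $\mC$ is a full subcategory of the exact category $\exlex{\mC}$, closed under finite limits. Moreover:
\begin{enumerate}
\item the objects of $\mC$ are regular projective, and every object of $\exlex{\mC}$ is a regular quotient of one of them;
\item for $X$ in $\mC$, the poset of subobjects of $X$ in $\exlex{\mC}$ is $\Psi_{\mC}(X)$;
\item every lex functor from $\mC$ to an exact category extends to an exact functor on $\exlex{\mC}$;
\item $\exlex{\mC}$ is equivalent to $\mT_{\Psi_{\mC}}$.
\end{enumerate}
\end{theorem}

Our triposes are the full triposes of \cite{MT25}.

\begin{definition}
A \bemph{tripos} on a lex category $\mC$ is a functor $P$ from $\mC^{\mathrm{op}}$ to Heyting algebras such that:
\begin{enumerate}
\item every reindexing map has both adjoints, and these satisfy the Beck-Chevalley condition for all pullbacks;
\item every object $X$ has a \bemph{weak power object}, that is, an object $\pi X$ and an element ${\in_X}$ of $P(\pi X\times X)$ such that every element of $P(I\times X)$ is the reindexing of $\in_X$ along $g\times X$ for some $g\colon I\to\pi X$.
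\end{enumerate}
\end{definition}

Finite joins need not be checked, since they are definable from the remaining structure by the usual second-order formulas. For a tripos $P$ the category $\mT_P$ of partial equivalence relations is a topos. Its \emph{constant objects functor} $\Delta\colon\mC\to\mT_P$ is lex, there is a natural isomorphism $P(X)\cong\Sub(\Delta X)$, and every object of $\mT_P$ is a subquotient of some $\Delta X$. See \cite{HJP,Pitts,FS}.

The \emph{full existential completion} $\fEx(P)$ freely adds to a doctrine $P$ left adjoints along all the arrows of its base. The doctrine $\Psi_{\mC}$ is the full existential completion of the trivial doctrine on $\mC$, and $\mT_{\fEx(P)}$ is always the ex/lex completion of the Grothendieck category of $P$ \cite{MT21}. The next theorem collects the results we use from \cite{MT25}. It is needed only for condition (3) of Theorem~\ref{thm:main}.

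\begin{theorem}\label{thm:MT}
Let $P$ be a tripos on $\mC$. Then $\fEx(P)$ is a tripos if and only if $\mC$ has weak dependent products and a generic proof. In this case $\mT_P$ is a subtopos of $\mT_{\fEx(P)}$.
\end{theorem}

\begin{definition}
An \bemph{ex/lex topos} is a topos equivalent to $\exlex{\mC}$ for a lex category $\mC$. An \bemph{ex/lex sheaf topos} is a subtopos of an ex/lex topos.
\end{definition}

\section{Bases of a topos}

In this section we introduce the subcategories which play the role of the sites in Giraud's theorem.

\begin{definition}
Let $\mC$ be a full subcategory of a topos. An arrow $e\colon Y\to X$ of the topos is \bemph{$\mC$-split} if every arrow $P\to X$ with $P$ in $\mC$ factors through $e$. A \bemph{$\mC$-presentation} of $X$ is a $\mC$-split epimorphism $P\to X$ with $P$ in $\mC$.
\end{definition}

Notice that $\mC$-split arrows are stable under pullback.

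\begin{definition}
A \bemph{basis} of a topos $\mE$ is a full subcategory $\mB$ such that:
\begin{enumerate}
\item[(B1)] $\mB$ is closed under finite products and subobjects;
\item[(B2)] every object of $\mE$ has a $\mB$-presentation;
\item[(B3)] there is an object $T$ of $\mE$ such that every arrow of $\mB$ is equivalent in $\mE$ to a $T$-small arrow.
\end{enumerate}
\end{definition}

By (B1) a basis is closed under finite limits.

\subsection{The construction of bases}

The projectives of an ex/lex topos are not closed under subobjects in general. For this reason we construct bases from a more flexible kind of subcategory.

\begin{definition}
A full subcategory $\mC$ of a topos $\mS$ is \bemph{admissible} if it is closed under finite limits, it has a generic proof, and every object of $\mS$ has a $\mC$-presentation.
\end{definition}

The following lemma is contained in \cite{Menni03}.

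\begin{lemma}\label{lem:admissible}
If $\exlex{\mC}$ is a topos, then $\mC$ is admissible in it.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:exlex} we only need a generic proof. Choose an epimorphism $\lambda\colon\Sigma\to\Omega$ with $\Sigma$ in $\mC$, and an arrow $\theta\colon\Theta\to\Sigma$ of $\mC$ whose image is the subobject classified by $\lambda$. Given $f\colon Y\to X$ in $\mC$, lift the characteristic map of its image to $g\colon X\to\Sigma$. The arrows $f$ and $g^*\theta$ have the same image and projective domains, so they are equivalent.
\end{proof}

\begin{proposition}\label{prop:construction}
Let $\mC$ be admissible in a topos $\mS$. Let $\Delta\colon\mS\to\mE$ be a functor and $G$ an object of $\mE$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\Delta$ is the inverse image of a geometric morphism $f$ with bound $G$, and there are monomorphisms $1\mono G$ and $G\times G\mono G$;
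\item[(b)] $\Delta$ is the constant objects functor of a tripos on $\mS$, it preserves epimorphisms, and $G=1$.
\end{enumerate}
Then the objects of $\mE$ which embed in $\Delta P\times G$ for some $P$ in $\mC$ form a basis $\mB$ of $\mE$.
\end{proposition}

\begin{proof}
In both cases $\Delta$ preserves finite limits and epimorphisms. Hence (B1) holds, and every object of $\mE$ is a quotient of an object of $\mB$. We first prove:
\begin{quote}
$(\ast)$ For every $Z$ in $\mE$ there are $L$ in $\mC$ and $W\mono\Delta L\times Z$ such that every subobject of $\Delta Q\times Z$, with $Q$ in $\mC$, is the inverse image of $W$ along $\Delta g\times Z$ for some $g\colon Q\to L$.
\end{quote}
In case (a), take a $\mC$-presentation $L\to f_*(\Omega^Z)$, and let $W$ correspond to its transpose $\Delta L\to\Omega^Z$.

In case (b), write $Z$ as a quotient of a subobject $Z_0$ of some $\Delta J$. Restrict $\in_J$ to $\Delta(\pi J)\times Z_0$, and let $W_0$ be the image of the result in $\Delta(\pi J)\times Z$. A subobject $A$ of $\Delta Q\times Z$ pulls back to a subobject of $\Delta Q\times Z_0\mono\Delta Q\times\Delta J$. The latter is the reindexing of $\in_J$ determined by some $g_0\colon Q\to\pi J$. Since images are stable under pullback, $A$ is the inverse image of $W_0$ along $\Delta g_0\times Z$. It therefore suffices to pull $W_0$ back along a $\mC$-presentation $L\to\pi J$.

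\medskip\noindent
(B2) Given $X$, apply $(\ast)$ to $Z=G\times X$. Let $D\mono\Delta L\times G$ be the subobject of those pairs which $W$ relates to exactly one element of $X$, and let $d\colon D\to X$ give that element. Let $U\mono\Delta Q\times G$ and $h\colon U\to X$. The graph of $h$ is the inverse image of $W$ determined by some $g\colon Q\to L$. Then $\Delta g\times G$ restricts to an arrow $U\to D$ whose composite with $d$ is $h$. So $d$ is $\mB$-split. It is epic because $X$ is a quotient of an object of $\mB$.

\medskip\noindent
(B3) Apply $(\ast)$ to $Z=G\times G$, obtaining $W\mono\Delta L\times G\times G$. Let $\Theta\to\Sigma$ be a generic proof of $\mC$ and put
\[T=\Delta\Theta\times\Delta L\times G.\]
Consider an arrow $h\colon Y\to X$ and monomorphisms $m\colon X\mono\Delta P\times G$ and $n\colon Y\mono\Delta Q\times G$, with $P$ and $Q$ in $\mC$. After reordering the factors, $\langle mh,n\rangle$ makes $Y$ a subobject of $\Delta(P\times Q)\times G\times G$. By $(\ast)$ this is the inverse image of $W$ determined by some $g\colon P\times Q\to L$. In $\mC$ the arrow
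\[k=\langle\mathrm{pr}_1,g\rangle\colon P\times Q\longrightarrow P\times L\]
is equivalent to a $\Theta$-small arrow $r$. Hence $\Delta k\times G\times G\equiv\Delta r\times G\times G$. Pull these two arrows back along
\[\Delta P\times W\mono\Delta P\times\Delta L\times G\times G.\]
The first becomes an arrow $k'\colon Y\to\Delta P\times W$, and the second a $\Delta\Theta$-small arrow $r'\equiv k'$. Let $p\colon\Delta P\times W\to\Delta P\times G$ be the projection which keeps the first copy of $G$. Then $pk'=mh$, and $p$ is $(\Delta L\times G)$-small. So $mh$ is equivalent to the $T$-small arrow $pr'$, and we conclude by Remark~\ref{rem:small}.
\end{proof}

\begin{example}
Take $\mC=\mS=\Set$. For a Grothendieck topos, case (a) gives the basis of all coproducts of subobjects of $G$. For a realizability topos, case (b) gives the category of assemblies.
\end{example}

\subsection{The exact completion of a basis}

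We now show that a basis provides an ex/lex topos containing the given topos.

\begin{lemma}\label{lem:flat}
Let $\mB$ be a basis of $\mE$. For $X$ in $\mB$, the inclusion $\Psi_{\mB}(X)\subseteq\Psi_{\mE}(X)$ has a right adjoint $\flat$. These adjoints commute with reindexing along the arrows of $\mB$.
\end{lemma}

\begin{proof}
For $f\colon Y\to X$ put $\flat[f]=[fp]$, where $p\colon P\to Y$ is a $\mB$-presentation. An arrow with domain in $\mB$ factors through $f$ if and only if it factors through $fp$. This is the required adjunction. For $X'\to X$ in $\mB$, the object $X'\times_XP$ lies in $\mB$. Hence $X'\times_XP\to X'\times_XY$ is again a $\mB$-presentation.
\end{proof}

\begin{proposition}\label{prop:tripos}
If $\mB$ is a basis of $\mE$, then $\Psi_{\mB}$ is a tripos. In particular $\exlex{\mB}$ is a topos, and $\mB$ is admissible in $\mE$.
\end{proposition}

\begin{proof}
Finite meets and existential quantifiers in $\Psi_{\mB}$ are given by pullback and composition, as in $\Psi_{\mE}$. Since $\mE$ is locally cartesian closed, $\Psi_{\mE}$ has implications and universal quantifiers which are stable under reindexing. By Lemma~\ref{lem:flat}, applying $\flat$ to them gives the same structure on $\Psi_{\mB}$.

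It remains to construct weak power objects. Let $T$ be as in (B3). For $X$ in $\mB$ choose a $\mB$-presentation $\pi X\to\Omega^{X\times T}$. Let $M\mono\pi X\times X\times T$ be the corresponding relation, and put
\[{\in_X}=\flat[M\to\pi X\times X].\]
An arrow $f$ of $\mB$ with codomain $I\times X$ is equivalent to the projection of a subobject $R$ of $I\times X\times T$. The name $I\to\Omega^{X\times T}$ of $R$ lifts to an arrow $g\colon I\to\pi X$. By Lemma~\ref{lem:flat},
\[(g\times X)^*({\in_X})=\flat[R\to I\times X]=\flat[f]=[f].\]
Thus $\Psi_{\mB}$ is a tripos, and $\exlex{\mB}\simeq\mT_{\Psi_{\mB}}$ is a topos. Any arrow of $\mB$ representing $\in_1$ is a generic proof.
\end{proof}

\begin{proposition}\label{prop:embedding}
If $\mB$ is a basis of $\mE$, then $\mE$ is a dense subtopos of $\exlex{\mB}$.
\end{proposition}

\begin{proof}
Write $\mF=\exlex{\mB}$, and let $a\colon\mF\to\mE$ be the exact extension of the inclusion of $\mB$. Given $X$ in $\mE$, choose a $\mB$-presentation $p\colon P\to X$. Its kernel pair $K\mono P\times P$ lies in $\mB$, so it is also an equivalence relation in $\mF$. Let $iX$ be its quotient in $\mF$. Since $a$ is exact, $p$ induces an isomorphism $\epsilon\colon a(iX)\to X$. We claim that
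\begin{equation}\label{eq:adj}
\mF(Z,iX)\longrightarrow\mE(aZ,X),\qquad g\longmapsto\epsilon\circ a(g)
\end{equation}
is a bijection for every $Z$ in $\mF$.

Suppose first that $Z$ is in $\mB$. As $Z$ is projective in $\mF$, the left side is the quotient of $\mB(Z,P)$ by the relation $\mB(Z,K)$. As $p$ is $\mB$-split, so is the right side. A general $Z$ is the coequalizer of a pair $Q_1\rightrightarrows Q_0$ in $\mB$, where $Q_0$ covers $Z$ and $Q_1$ covers the kernel pair. The exact functor $a$ preserves this coequalizer, so the claim follows from the first case.

Hence $i$ extends to a right adjoint of $a$ with invertible counit. Finally, $i0$ is the object $0$ of $\mB$. Its poset of subobjects in $\mF$ is $\Psi_{\mB}(0)$, which has one element. Therefore $i0$ is initial.
\end{proof}

\subsection{A characterization of bases}

A basis is usually a large subcategory. Nevertheless it is always determined by one of its objects.

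\begin{definition}
Let $S$ be an object of a topos. An arrow $e\colon Y\to X$ is \bemph{$S$-split} if every arrow $V\to X$, with $V$ a subobject of $S$, factors through $e$. An object $P$ is \bemph{$S$-projective} if every arrow $P\to X$ factors through every $S$-split arrow with codomain $X$. We write $\mB_S$ for the full subcategory of $S$-projectives.
\end{definition}

\begin{definition}\label{def:giraud}
An object $S$ of a topos is a \bemph{Giraud object} if:
\begin{enumerate}
\item[(G1)] every $S$-split arrow is an epimorphism;
\item[(G2)] $1$ and $S\times S$ are $S$-projective, and every object is the codomain of an $S$-split arrow with $S$-projective domain;
\item[(G3)] there is an object $T$ such that every arrow $P\to S$ with $P$ $S$-projective is equivalent to a $T$-small arrow.
\end{enumerate}
\end{definition}

By taking images, one sees that (G1) says that the subobjects of $S$ form a separating family. The next lemma is the key step of the paper.

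\begin{lemma}\label{lem:key}
Let $\mB$ be a basis of $\mE$, let $\theta\colon\Theta\to\Sigma$ be a generic proof of $\mB$, and put $S=\Sigma\times\Theta$. Then an arrow of $\mE$ is $S$-split if and only if it is $\mB$-split.
\end{lemma}

\begin{proof}
The subobjects of $S$ lie in $\mB$, so $\mB$-split arrows are $S$-split. Conversely, let $e\colon Y\to X$ be $S$-split and let $h\colon P\to X$ with $P$ in $\mB$. Consider the predicate
\[\alpha=\flat[h^*e]\in\Psi_{\mB}(P).\]
It suffices to show that $\alpha=\top$, for then $h^*e$ has a section and $h$ factors through $e$.

There is an arrow $g\colon P\to\Sigma$ with $\alpha=g^*[\theta]$. Now $g$ is itself an arrow of $\mB$, so it is equivalent to a pullback $r\colon R\to\Sigma$ of $\theta$. Choose $u\colon P\to R$ and $v\colon R\to P$ with $ru=g$ and $gv=r$. Then $gvu=g$.

Since $r$ is $\Theta$-small, $R$ is a subobject of $S$. Hence $hv$ factors through $e$, and Lemma~\ref{lem:flat} gives $v^*\alpha=\flat[(hv)^*e]=\top$. Therefore
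\[\alpha=g^*[\theta]=(gvu)^*[\theta]=u^*v^*\alpha=\top.\qedhere\]
\end{proof}

For the converse direction we need two closure properties of relative projectives.

\begin{lemma}\label{lem:closure}
For every object $S$, the category $\mB_S$ is closed under subobjects. If it contains $1$ and $S\times S$, then it is closed under finite products.
\end{lemma}

\begin{proof}
Let $e\colon Y\to X$ be $S$-split, and let $\tilde e\colon\tilde Y\to\tilde X$ be the induced arrow between the partial map classifiers. A partial map to $X$ factors through $\tilde e$ exactly when it lifts along $e$ on its domain. The domain of a partial map on a subobject of $S$ is again a subobject of $S$, so $\tilde e$ is $S$-split. Now let $U\mono P$ with $P$ in $\mB_S$. An arrow $U\to X$ corresponds to an arrow $P\to\tilde X$, which factors through $\tilde e$. Hence $U\to X$ factors through $e$, and $U$ is in $\mB_S$.

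Call an object $Z$ \emph{good} if $V\times Z$ is in $\mB_S$ for every subobject $V$ of $S$. If $Z$ is good and $e$ is $S$-split, then $e^Z$ is $S$-split. By transposition, $P\times Z$ is in $\mB_S$ whenever $P$ is in $\mB_S$ and $Z$ is good. If $S\times S$ is in $\mB_S$, then every subobject of $S$ is good by the first part. It follows that $P\times V$ is in $\mB_S$ for all $P$ in $\mB_S$ and $V\mono S$. This says that every object of $\mB_S$ is good, so $\mB_S$ is closed under binary products.
\end{proof}

\begin{theorem}\label{thm:bases}
The bases of a topos are exactly the subcategories $\mB_S$ with $S$ a Giraud object.
\end{theorem}

\begin{proof}
Let $\mB$ be a basis. It has a generic proof by Proposition~\ref{prop:tripos}, so we can take $S$ as in Lemma~\ref{lem:key}. By that lemma $\mB\subseteq\mB_S$. An $S$-projective is a retract of the domain of its $\mB$-presentation, so $\mB_S\subseteq\mB$ by (B1). A $\mB$-presentation of $X$ factors through any $S$-split arrow into $X$, which gives (G1). Since $S$ is in $\mB$, conditions (G2) and (G3) follow from (B1)--(B3).

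Conversely, let $S$ be a Giraud object. Lemma~\ref{lem:closure} gives (B1) for $\mB_S$. Every $S$-split arrow is $\mB_S$-split by definition, so (G1) and (G2) give (B2).

We prove (B3) with the object $T$ of (G3). Let $f\colon Y\to X$ be an arrow of $\mB_S$. In the slice over $X\times\Omega^T$, let $Y'$ be the pullback of $f$, and let $M'$ be the pullback of the projection to $\Omega^T$ of the membership relation. Form in this slice the object
\[Z=(M')^{Y'}\times(Y')^{M'},\]
and let $z\colon Z\to X$ be its projection. A lifting of $x\colon I\to X$ along $z$ consists of a subobject $R$ of $I\times T$ together with arrows $x^*Y\to R$ and $R\to x^*Y$ over $I$. So $x$ factors through $z$ if and only if $x^*f$ is equivalent to a $T$-small arrow.

Let $m\colon V\mono S$ and $x\colon V\to X$. The domain of $x^*f$ is a subobject of $V\times Y$, so it is $S$-projective. By (G3) the composite $m\circ x^*f$ is equivalent to a $T$-small arrow, and by Remark~\ref{rem:small} so is $x^*f$. Thus $z$ is $S$-split. Since $X$ is $S$-projective, the identity of $X$ factors through $z$. Hence $f$ is equivalent to a $T$-small arrow.
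\end{proof}

\section{A characterization of sheaves over exact completions}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For a topos $\mE$ the following are equivalent:
\begin{enumerate}
\item $\mE$ is a subtopos of an ex/lex topos;
\item $\mE$ is a dense subtopos of an ex/lex topos;
\item $\mE\simeq\mT_P$ for a tripos $P$ whose full existential completion is a tripos;
\item $\mE$ has a basis;
\item $\mE$ has a Giraud object.
\end{enumerate}
If $S$ is a Giraud object, the ex/lex topos can be taken to be $\exlex{\mB_S}$.
\end{theorem}

\begin{proof}
$(1\Rightarrow4)$ The inclusion of $\mE$ in $\exlex{\mC}$ has bound $1$, because $X\cong a(iX)$. Apply Lemma~\ref{lem:admissible} and case (a) of Proposition~\ref{prop:construction}.

$(4\Rightarrow2)$ This follows from Propositions~\ref{prop:tripos} and~\ref{prop:embedding}, and $(2\Rightarrow1)$ is trivial.

$(4\Leftrightarrow5)$ This is Theorem~\ref{thm:bases}, which also gives the last assertion.

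$(4\Rightarrow3)$ Let $P$ be the restriction of the subobjects doctrine of $\mE$ to a basis $\mB$. It is a tripos, since a $\mB$-presentation of $\Omega^X$ is a weak power object of $X$. The category $\mT_P$ is the full subcategory of $\mT_{\Sub_{\mE}}\simeq\mE$ on the subquotients of objects of $\mB$. By (B2) it is equivalent to $\mE$. The $\mB$-presentations of dependent products of $\mE$ are weak dependent products in $\mB$, and $\mB$ has a generic proof by Proposition~\ref{prop:tripos}. So $\fEx(P)$ is a tripos by Theorem~\ref{thm:MT}.

$(3\Rightarrow1)$ This follows from Theorem~\ref{thm:MT}, since $\mT_{\fEx(P)}$ is an ex/lex completion.
\end{proof}

Conditions (G1)--(G3) quantify only over the objects and arrows of $\mE$. Hence we obtain:

\begin{corollary}
The ex/lex sheaf toposes are the models of a single first-order sentence in the language of categories. In particular they are closed under elementary equivalence and ultraproducts.
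\end{corollary}

A topos may have many bases, but they agree up to one fixed factor.

\begin{corollary}\label{cor:unique}
Let $\mE$ be a topos with a natural numbers object and let $\mB$ be a basis of $\mE$. For every object $A$ there is a basis containing $\mB$ and $A$. For every other basis $\mB'$ there is an object $G$ such that each object of $\mB'$ embeds in $P\times G$ for some $P$ in $\mB$.
\end{corollary}

\begin{proof}
Put $G=(A+1)^N$. There are monomorphisms from $1$, $A$ and $G\times G$ into $G$, and $G$ is a bound for the identity of $\mE$. By Propositions~\ref{prop:tripos} and~\ref{prop:construction}, the subobjects of the objects $P\times G$, with $P$ in $\mB$, form a basis $\mB''$. It contains $\mB$ and $A$.

For the second assertion choose $A$ with $\mB'=\mB_A$, using Theorem~\ref{thm:bases}. Every $\mB''$-presentation is $A$-split. So the $\mB''$-presentation of an object of $\mB'$ has a section, and $\mB'\subseteq\mB''$.
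\end{proof}

\subsection{The example of sets without choice}

For a model $M$ of $\ZF$ we write $\Set_M$ for its topos of sets. Here the characterization reduces to a choice principle.

\begin{definition}
The \bemph{relative presentation axiom} states that there is a non-empty set $S$ such that $S\times S$ is $S$-projective and every set is the codomain of an $S$-split function with $S$-projective domain.
\end{definition}

The case $S=1$ is the presentation axiom.

\begin{theorem}
For a model $M$ of $\ZF$ the following are equivalent:
\begin{enumerate}
\item $\Set_M$ is an ex/lex sheaf topos;
\item $\Set_M$ is equivalent to the double negation sheaves of an ex/lex topos;
\item $M$ satisfies the relative presentation axiom.
\end{enumerate}
\end{theorem}

\begin{proof}
The double negation sheaves form the only dense Boolean subtopos of a topos \cite[Sec.~A4.5]{Elephant}. So (1) and (2) are equivalent by Theorem~\ref{thm:main}, and they imply (3).

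Assume (3), and argue in $M$. As $1$ embeds in $S$, conditions (G1) and (G2) hold. For $f\colon P\to S$ with $P$ $S$-projective, let $\Phi(f)$ be the set of partial functions from $S$ to $S$ which lift along $f$. If $f'\colon P'\to S$ is another such function and $\Phi(f)\subseteq\Phi(f')$, then $P\times_SP'\to P$ is $S$-split. It therefore has a section, and $f\leq f'$. Thus $\Phi(f)$ determines $f$ up to equivalence. The values of $\Phi$ form a set. By Collection there is an ordinal $\alpha$ such that each value is attained by some $f$ with domain contained in $V_\alpha$. Such an $f$ is $V_\alpha$-small, so (G3) holds with $T=V_\alpha$.
\end{proof}

\subsection{The example of the free topos}

\begin{proposition}\label{prop:free}
The free topos with a natural numbers object is not an ex/lex sheaf topos. Hence its subobjects tripos is not exact Morita-equivalent to any tripos whose full existential completion is a tripos.
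\end{proposition}

\begin{proof}
Suppose that the free topos has a basis $\mB$, with $T$ as in (B3). Given an object $X$, apply (B3) to $P\to1$, where $P\to X$ is a $\mB$-presentation. We obtain a subobject $R$ of $T$, with the same support as $X$, and an arrow $r\colon R\to X$. We exhibit an $X$ for which this is impossible.

The objects and arrows of the free topos are given by closed terms of higher-order arithmetic \cite{LS}. In particular $T$ is a subobject of a type $\tau$ built from $1$ and $N$ by products and power objects. Choose $k$ such that all the types occurring in the construction of $\tau$ have cardinality at most $\aleph_k$ in the constructible universe $L$. Let $A$ be the $(k+1)$-fold power object of $N$. Let $X$ be the object of non-constructible subsets of $A$. It is definable in higher-order arithmetic, since by condensation a subset of $A$ is constructible exactly when it belongs to a level of $L$ coded by a well-founded relation on $A$.

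Now force over $L$ with the partial functions from $A$ to $2$ of size at most $\aleph_k$, and interpret the free topos in the extension. No $\omega_k$-sequences of elements of $L$ are added, so $\tau$ and $A$ have the same interpretations as in $L$. The generic subset of $A$ is in $X$, so $R$ has an element $t$, and $t\in L$. Then $r(t)$ is a subset of $A$ definable from $t$. Since the forcing is weakly homogeneous, $r(t)\in L$. This contradicts $r(t)\in X$.
\end{proof}

\section{Bounded geometric morphisms via exact completions}

The definition of an ex/lex sheaf topos does not mention generators. Theorem~\ref{thm:main} shows that they always exist, and this gives a relative form of Giraud's theorem.

\begin{theorem}\label{thm:bounded}
Let $f\colon\mE\to\mS$ be a geometric morphism.
\begin{enumerate}
\item If $\mE$ is an ex/lex sheaf topos, then $f$ is bounded. Every Giraud object of $\mE$ is a bound.
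\item If $\mS$ is an ex/lex sheaf topos with a natural numbers object, then $f$ is bounded if and only if $\mE$ is an ex/lex sheaf topos.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $S$ be a Giraud object, let $X$ be any object of $\mE$, and put $I=f_*(\tilde X^S)$. The counit $f^*I\to\tilde X^S$ corresponds to a subobject $D$ of $f^*I\times S$ and an arrow $d\colon D\to X$. An arrow from a subobject of $S$ to $X$ is a global element of $\tilde X^S$. Since $1\cong f^*1$, this element factors through the counit, so the arrow factors through $d$. Thus $d$ is $S$-split, and it is epic by (G1).

(2) Let $G_0$ be a bound for $f$. The topos $\mE$ inherits a natural numbers object, and $G=(G_0+1)^N$ is a bound with monomorphisms $1\mono G$ and $G\times G\mono G$. A basis of $\mS$ is admissible by Proposition~\ref{prop:tripos}. So $\mE$ has a basis by case (a) of Proposition~\ref{prop:construction}. The converse is (1).
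\end{proof}

\begin{corollary}\label{cor:giraud}
A category is a Grothendieck topos if and only if it is a locally small ex/lex sheaf topos with small coproducts. In particular every locally small cocomplete ex/lex topos is a Grothendieck topos.
\end{corollary}

\begin{proof}
A locally small topos with small coproducts has a geometric morphism to $\Set$, and it is a Grothendieck topos exactly when this morphism is bounded. Since $\Set\simeq\exlex{\Set}$, Theorem~\ref{thm:bounded} applies.
\end{proof}

\begin{corollary}\label{cor:closure}
Ex/lex sheaf toposes are closed under the tripos-to-topos construction, for triposes whose constant objects functor preserves epimorphisms. Moreover, any two geometric morphisms $\mE\to\mS\leftarrow\mF$, where $\mE$ and $\mF$ are ex/lex sheaf toposes with natural numbers objects, have a pullback. This pullback is again an ex/lex sheaf topos.
\end{corollary}

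\begin{proof}
The first assertion follows from Proposition~\ref{prop:tripos} and case (b) of Proposition~\ref{prop:construction}. For the second, $\mE\to\mS$ is bounded. Hence its pullback along $\mF\to\mS$ exists and is bounded over $\mF$ \cite[Sec.~B3.3]{Elephant}. Now apply Theorem~\ref{thm:bounded}(2).
\end{proof}

\section{Sheaves over toposes with countable choice}

A topos with a natural numbers object satisfies \emph{countable choice} if, for every arrow $Z\to N$, its internal logic validates the statement ``if all the fibres are inhabited, then there is a section''. This holds in ex/lex toposes, by the usual derivation of countable choice from the presentation axiom. After Proposition~\ref{prop:free} one may still hope to embed every topos in one with countable choice. We show that this is impossible as well.

Recall that a set is \emph{Dedekind-finite} if $\omega$ does not inject into it. The obstruction is the following sentence of set theory:
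\begin{quote}
$(\sigma)$\quad There is an ordinal which is not the surjective image of any Dedekind-finite set.
\end{quote}

\begin{theorem}[Monro \cite{Monro}]\label{thm:monro}
If $\ZF$ is consistent, then so is $\ZF+\neg\sigma$.
\end{theorem}

This also follows from the case $\lambda=\aleph_0$ of the main theorem of \cite{KRS}. We shall use one further fact, provable in $\ZF$. If there is a sequence of injections $t_n\colon n\to D$, for $n\in\omega$, then $D$ is not Dedekind-finite: concatenate them and delete the repetitions.

The idea of the next two proofs is to measure a set by the subset of those $n$ for which it has $n$ distinct elements. Intuitionistically, this measure can distinguish between sets which are infinite under double negation. Countable choice forces it to be strictly monotone on Dedekind-finite sets, although it has only a set of possible values.

\begin{theorem}\label{thm:cc}
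Let $M$ be a model of $\ZF$. If $\Set_M$ is a subtopos of a topos with a natural numbers object and countable choice, then $M$ satisfies $\sigma$.
\end{theorem}

\begin{proof}
Let $i\colon\Set_M\to\mF$ be the inclusion and $a$ its left adjoint. Since $a$ preserves natural numbers objects, we identify $aN$ with the $\omega$ of $M$. The unit $\eta\colon N\to i\omega$ commutes with zero and successor.

In $M$, use Hartogs' theorem to choose an ordinal $\kappa$ which does not inject into the set $a(\Omega^N)$. Suppose that $q\colon D\to\kappa$ is a surjection. We show that $D$ is not Dedekind-finite. Put
\[Y=\{(\gamma,n,t)\mid\gamma<\kappa,\ n\in\omega,\ t\colon n\to\{d\in D\mid q(d)<\gamma\}\text{ is injective}\},\]
with its projection to $\kappa\times\omega$. Let $Z\to i\kappa\times N$ be the pullback of $iY$ along $i\kappa\times\eta$, and let $c\colon i\kappa\to\Omega^N$ be the name of its image. For $\gamma<\kappa$ write $Y_\gamma\to\omega$ and $Z_\gamma\to N$ for the fibres over $\gamma$. Then $Z_\gamma=\eta^*(iY_\gamma)$, so $aZ_\gamma\cong Y_\gamma$ over $\omega$. The global element $c\circ i\gamma$ names the image of $Z_\gamma\to N$.

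The function $a(c)\colon\kappa\to a(\Omega^N)$ is not injective, so it identifies some $\alpha<\beta$. Let $U\mono1$ be the equalizer of $c\circ i\alpha$ and $c\circ i\beta$. Then $aU\cong1$. Choose $d\in D$ with $q(d)=\alpha$. Appending $d$ to a tuple gives a function $Y_\alpha\to Y_\beta$ lying over the successor, and hence an arrow $Z_\alpha\to Z_\beta$ lying over the successor. The empty tuple gives a global element of $Z_\alpha$ over $0$.

Now reason in the internal logic of $\mF$, assuming $U$. If the fibre of $Z_\alpha$ over $n$ is inhabited, then so is the fibre of $Z_\beta$ over $n+1$. By $U$, so is the fibre of $Z_\alpha$ over $n+1$. By induction all the fibres of $Z_\alpha$ are inhabited, and countable choice provides a section.

So $U$ is contained in the support of the object $\Pi$ of sections of $Z_\alpha\to N$. It follows that $a\Pi$ is non-empty. Applying $a$ to the evaluation $\Pi\times N\to Z_\alpha$, we obtain a section of $Y_\alpha\to\omega$ in $M$. This is a sequence of injections $n\to D$, so $D$ is not Dedekind-finite.
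\end{proof}

\begin{corollary}
If $\ZF$ is consistent, there is a well-pointed topos with a natural numbers object which is not a subtopos of any topos with countable choice.
\end{corollary}

\subsection{A classical consequence of countable choice}

We finish with the set-theoretic form of this result. Let $\IZF$ be intuitionistic Zermelo--Fraenkel set theory, formulated with Collection. Let $\mathrm{AC}_\omega$ state that every $\omega$-indexed family of inhabited sets has a choice function.

We use the negative translation of $\ZF$ into $\IZF$, which goes back to Friedman \cite{Friedman}, see also \cite[Ch.~VIII]{Beeson}. Define by $\in$-recursion
\[x\eps y\iff\neg\neg\,\exists z\in y\,(x\approx z),\]
\[x\approx y\iff\forall z\in x\,(z\eps y)\ \wedge\ \forall z\in y\,(z\eps x).\]
Let $\varphi^{\neg\neg}$ be the G\"odel--Gentzen translation of $\varphi$, with $\eps$ and $\approx$ in place of $\in$ and $=$. We say that $\varphi$ holds \emph{classically} when $\varphi^{\neg\neg}$ holds.

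In $\IZF$ every theorem of $\ZF$ holds classically. Translated formulas are $\neg\neg$-stable and invariant under $\approx$. Hence a statement $\forall z\in x\,\varphi$ holds classically as soon as $\varphi$ holds classically for all the actual elements of $x$. The empty set, pairs, binary unions and $\omega$ classically satisfy their usual definitions. An actual sequence $(t_n)_{n\in\omega}$ is classically a sequence with the same terms, because $n\approx m$ implies $n=m$.

\begin{theorem}\label{thm:izf}
$\IZF+\mathrm{AC}_\omega$ proves $\sigma^{\neg\neg}$. Hence, if $\ZF$ is consistent, $\IZF+\mathrm{AC}_\omega$ is not conservative over $\IZF$ for negative translations.
\end{theorem}

\begin{proof}
We work in $\IZF+\mathrm{AC}_\omega$. Call $(\kappa,D,q)$ a \emph{Dedekind triple} if, classically, $\kappa$ is an ordinal, $D$ is Dedekind-finite and $q$ is a surjection from $D$ to $\kappa$. For such a triple and $\alpha\in\kappa$, let $c(\alpha)$ be the set of those $n\in\omega$ for which there exists $t$ such that, classically, $t$ is an injection from $n$ to $\{d\in D\mid q(d)<\alpha\}$. The quantifier on $t$ is not double negated. We claim that for $\alpha,\beta\in\kappa$
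\begin{equation}\label{eq:order}
(\alpha\leq\beta)^{\neg\neg}\iff\neg\neg\,\bigl(c(\alpha)\subseteq c(\beta)\bigr).
\end{equation}

The implication from left to right is clear. For the converse it suffices, by stability and classical trichotomy, to refute the conjunction of $(\beta<\alpha)^{\neg\neg}$ and $c(\alpha)\subseteq c(\beta)$. Since we are deriving a contradiction, we may fix $d$ such that, classically, $d\in D$ and $q(d)=\beta$. The empty set witnesses $0\in c(\beta)$. If $t$ witnesses $n\in c(\beta)$, then $t\cup\{(n,d)\}$ witnesses $n+1\in c(\alpha)$, and so $n+1\in c(\beta)$. By induction $c(\beta)=\omega$. Collection and $\mathrm{AC}_\omega$ give a sequence $(t_n)_{n\in\omega}$ of witnesses. Classically it is a sequence of injections $n\to D$, which contradicts the Dedekind-finiteness of $D$. This proves \eqref{eq:order}.

Call $\{c(\alpha)\mid\alpha\in\kappa\}$ the \emph{trace} of the triple. Suppose that $(\kappa,D,q)$ and $(\kappa',D',q')$ have the same trace, and put
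\[g=\{(\alpha,\alpha')\in\kappa\times\kappa'\mid c(\alpha)=c'(\alpha')\}.\]
Classically $g$ is a relation with domain $\kappa$ and range $\kappa'$, and by \eqref{eq:order} it preserves and reflects the order. So it is classically an isomorphism of ordinals, and $\kappa\approx\kappa'$.

By Separation the traces form a subset of $\mathcal{P}(\mathcal{P}(\omega))$. By Collection there is a set $K$ such that every trace is attained by a triple whose first component is in $K$. Then $\kappa\eps K$ for every Dedekind triple $(\kappa,D,q)$. In other words, classically $K$ contains every ordinal which is the image of a Dedekind-finite set. Classically no set contains all the ordinals, so $\sigma^{\neg\neg}$ holds.

Finally, $\ZF$ extends $\IZF$ and proves $\sigma^{\neg\neg}\leftrightarrow\sigma$. By Theorem~\ref{thm:monro}, if $\ZF$ is consistent then $\IZF$ does not prove $\sigma^{\neg\neg}$.
\end{proof}

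\section{Conclusions}

Whether a topos is a topos of sheaves over an exact completion is a first-order property of the topos, and a presentation can be recovered from a single object. For a Giraud object $S$ of $\mE$, the constructions fit together as follows:
\[
\xymatrix@C=5pc@R=3pc{
\Psi_{\mB_S}\ar@{|->}[r]^-{\mT_{(-)}}\ar[d]_{\text{image}} & \exlex{\mB_S}\ar@<-1ex>[d]_{a}\\
\Sub_{\mE}|_{\mB_S}\ar@{|->}[r]_-{\mT_{(-)}} & \mE\ar@<-1ex>[u]_{i}
}
\]
The upper tripos is a full existential completion, the lower one generates $\mE$, and $a\dashv i$ is a dense inclusion.

The class so described contains the Grothendieck toposes and the toposes of all $\Set$-based triposes. It has the closure properties of Theorem~\ref{thm:bounded} and Corollary~\ref{cor:closure}, and all the geometric morphisms between its members are bounded.

\section{Future work}

We leave three questions open. The first is whether every small topos admits a conservative logical functor to an ex/lex sheaf topos, that is, whether intuitionistic higher-order theories are complete for this class. The second is whether every topos with enough projectives, not necessarily closed under finite limits, is an ex/lex sheaf topos. The third is to find a natural axiomatization of the sentences whose negative translations are provable in $\IZF+\mathrm{AC}_\omega$. By Theorem~\ref{thm:izf}, they form a proper extension of $\ZF$, provided that $\ZF$ is consistent.

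\begin{thebibliography}{99}

\bibitem{Aczel} P. Aczel, The type theoretic interpretation of constructive set theory, in: Logic Colloquium '77, North-Holland, 1978, 55--66.

\bibitem{Beeson} M. Beeson, Foundations of Constructive Mathematics, Springer, 1985.

\bibitem{Blass} A. Blass, Injectivity, projectivity, and the axiom of choice, Trans. Amer. Math. Soc. 255 (1979) 31--59.

\bibitem{Carboni} A. Carboni, Some free constructions in realizability and proof theory, J. Pure Appl. Algebra 103 (1995) 117--148.

\bibitem{CCM} A. Carboni, R. Celia Magno, The free exact category on a left exact one, J. Austral. Math. Soc. Ser. A 33 (1982) 295--301.

\bibitem{EM} S. Eilenberg, J.C. Moore, Foundations of relative homological algebra, Mem. Amer. Math. Soc. 55 (1965).

\bibitem{FS} J. Frey, T. Streicher, Triposes as a generalization of localic geometric morphisms, arXiv:2005.06019.

\bibitem{Friedman} H. Friedman, The consistency of classical set theory relative to a set theory with intuitionistic logic, J. Symbolic Logic 38 (1973) 315--319.

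\bibitem{HJP} J.M.E. Hyland, P.T. Johnstone, A.M. Pitts, Tripos theory, Math. Proc. Cambridge Philos. Soc. 88 (1980) 205--232.

\bibitem{Elephant} P.T. Johnstone, Sketches of an Elephant: A Topos Theory Compendium, Oxford University Press, 2002.

\bibitem{KRS} A. Karagila, C. Ryan-Smith, Which pairs of cardinals can be Hartogs and Lindenbaum numbers of a set?, arXiv:2309.11409.

\bibitem{LS} J. Lambek, P.J. Scott, Introduction to Higher Order Categorical Logic, Cambridge University Press, 1986.

\bibitem{UEC} M.E. Maietti, G. Rosolini, Unifying exact completions, Appl. Categ. Structures 23 (2015) 43--52.

\bibitem{MT21} M.E. Maietti, D. Trotta, Generalized existential completions and their regular and exact completions, arXiv:2111.03850.

\bibitem{MT25} M.E. Maietti, D. Trotta, An algebraic abstraction of the localic sheafification via the tripos-to-topos construction, arXiv:2511.06945.

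\bibitem{Menni01} M. Menni, Closure operators in exact completions, Theory Appl. Categ. 8 (2001) 522--540.

\bibitem{Menni03} M. Menni, A characterization of the left exact categories whose exact completions are toposes, J. Pure Appl. Algebra 177 (2003) 287--301.

\bibitem{MP} I. Moerdijk, E. Palmgren, Type theories, toposes and constructive set theory: predicative aspects of AST, Ann. Pure Appl. Logic 114 (2002) 155--201.

\bibitem{Monro} G.P. Monro, Independence results concerning Dedekind-finite sets, J. Austral. Math. Soc. 19 (1975) 35--46.

\bibitem{Pitts} A.M. Pitts, Tripos theory in retrospect, Math. Structures Comput. Sci. 12 (2002) 265--279.

\bibitem{RR} E. Robinson, G. Rosolini, Colimit completions and the effective topos, J. Symbolic Logic 55 (1990) 678--699.

\end{thebibliography}

\end{document}
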